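\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cc}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}

\title{The Generalized Base-Stock Policy with Growing Gains\\ and Non-Exponential Lead Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a backlog inventory system with Poisson demand of rate $r$ and i.i.d.\ lead times, run under the Generalized Base Stock (GBS) policy of Stolyar and Wang. They proved that the inventory level is asymptotically normal when lead times are exponential and the gain $\gamma$ is a fixed integer. We find the limit law for all real gains $1\le\gamma\le r^{1-\epsilon}$, and for a class of lead times that includes the exponential, hyperexponential and Pareto laws. It is a normal variable plus an independent exponential variable of mean $\gamma$. The exponential term becomes visible exactly when $\gamma$ reaches the order $r^{1/3}$.

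As a consequence, the best GBS policy has cost asymptotic to $\kappa(r/a)^{1/3}$, where $a$ is the lead time density at zero and $\kappa$ is explicit. No choice of parameters is asymptotically optimal: a nonlinear target saves a further fixed fraction of the cost. For gains $1\le\gamma<2$ we prove the normal limit for every lead time law with a finite mean.
\end{abstract}

\section{Introduction}

When lead times are independent, a new order may overtake old ones, and keeping the inventory position constant need not be optimal. Stolyar and Wang (2022) proposed the GBS policy, which lowers its target for the inventory in transit by $\gamma$ units for each unit of net inventory. The gain $\gamma=1$ gives the Constant Base Stock (CBS) policy. Their main theorem takes exponential lead times of rate $\beta$, a fixed integer $\gamma$, and a cap on the target. It shows that the inventory level is asymptotically normal with variance $r/(\beta\gamma)$, so that a slowly growing gain gives cost $o(\sqrt r)$.

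That theorem does not say how large the gain should be or what the resulting cost is. Its authors list these questions as open, together with fractional gains and non-exponential lead times. They also ask why GBS does better under Pareto lead times than under exponential ones in their simulations.

Our {\bf main result} (Theorem~\ref{main}) addresses these questions together. For a class of lead times with density $a$ at zero, and for large gains, it gives
\[
\text{inventory level}\ \approx\ x_*+\sqrt{r/(a\gamma)}\,\cN+\gamma\,\cE .
\]
Here $x_*$ is the centering parameter of the policy, $\cN$ is standard normal, and $\cE$ is an independent exponential variable of mean one. The last term is the overshoot caused by the fact that orders cannot be canceled. Balancing the two random terms gives the best gain, of order $r^{1/3}$, and the exact asymptotic cost (Corollary~\ref{tune}).

Three {\bf further results} complement this. The best GBS policy is beaten by a constant factor (Theorem~\ref{notopt}). For gains in $[1,2)$ no assumption on the lead time is needed beyond a finite mean (Theorem~\ref{arb}). The capped policy has the normal limit for every real gain, as Stolyar and Wang conjectured (Proposition~\ref{cap}).

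Section~\ref{s:rel} reviews related work and Section~\ref{s:model} states the results. Section~\ref{s:proof} proves Theorem~\ref{main}, and Section~\ref{s:other} proves the rest. Section~\ref{s:num} compares the formulas with published simulations, and Section~\ref{s:conc} concludes.

{\bf Basic notation.} We write $x^+=x_+=\max(x,0)$ and $x^-=(-x)^+$. A star denotes convolution in time, and a hat a Laplace transform. The Wasserstein-1 distance between laws is $d_W$. The variables $\cN$ and $\cE$ are always as above.

\section{Related Work}\label{s:rel}

The closest work is Stolyar and Wang (2022), from which we take the model and the policy. They compare the system with an artificial one in which orders can be canceled, and bound the gap between the pipeline and its target. Our treatment of small gains follows this idea. For gains of order $r^{1/3}$ and above the gap is part of the limit, and a different argument is needed.

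Other policies for crossing orders weight the outstanding orders (Srinivasan et al.\ 2011), damp the order size (Disney et al.\ 2016), or do both (Wang 2026). The last paper also reviews recent work. We know of no published limit theorem for GBS with a growing gain or with non-exponential lead times.

At gains of order $r^{1/3}$, the limiting diffusion is, after a linear change of variables, the inert particle under gravitation studied by Banerjee et al.\ (2019). The product form of its stationary law, normal times exponential, is their result; see also Bass et al.\ (2010). We rederive it because we need uniqueness among all solutions of the stationary equation, and because we need curved boundaries as well. Passing to the limit directly in the stationary equation is the basic adjoint relationship method; see Braverman et al.\ (2017). The substitution in Lemma~\ref{ident} is a classical Darboux transformation.

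\section{Model and main results}\label{s:model}

\subsection{Model}

Unit demands arrive as a Poisson process $\Lambda$ of rate $r$ and are backlogged when unmet. Each ordered item has its own independent lead time, distributed as $L>0$ with $\E L<\infty$. Put $\hat\phi(s)=\E e^{-sL}$. Let $Y$ be the net inventory and $Z$ the number of items in transit. The system starts with a fixed $Y(0)$ and an empty pipeline. With $\ell(y)=hy^++\theta y^-$ and $h,\theta>0$, the average cost is
\[
\cc=\limsup_{T\to\infty}\frac1T\int_0^T\E\,\ell(Y(t))\,dt .
\]
A \emph{steady state} is a weak limit point, as $T\to\infty$, of the law averaged over $[0,T]$. We write $Y(\infty)$ for $Y$ in a steady state. In the settings of our limit theorems, steady states exist, first moments converge, and the conclusions hold for every choice of steady state. For exponential lead times this is the usual stationary law.

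We call $L$ \emph{interrupted exponential} if it can be generated as follows. An item starts out active. While active, it is delivered at rate $a>0$ and suspended at rate $b\ge0$. A suspension lasts an independent time distributed as $D$, with $\E D<\infty$, after which the item is active again. Equivalently,
\begin{equation}\label{class}
\hat\phi(s)=\frac{a}{a+s+b(1-\E e^{-sD})},\qquad\text{so that}\qquad \E L=\frac{1+b\,\E D}{a}.
\end{equation}
The density $\phi$ of $L$ then satisfies $\phi(0+)=a$. The policy does not observe which items are active.

This class contains every log-convex density with finite mean for which $\phi(0+)$ and $\phi'(0+)$ are finite. Indeed, for log-convex $\phi$ the function $1/\hat\phi$ is a Bernstein function (Hawkes 1977; Schilling et al.\ 2012, Chapter 11). Letting $s\to\infty$ shows that its drift is $1/\phi(0+)$ and that its L\'evy measure is finite, which is \eqref{class}. Examples are the exponential and hyperexponential laws, and the Pareto laws $\pr(L>t)=(1+\tau t)^{-q}$ with $q>1$.

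\subsection{The GBS policy}

Let $X_*=r\,\E L$. The policy has a gain $\gamma>0$ and a center $x_*\in\mathbb R$. It orders items, one at a time and instantly, as long as
\[
Z<X_*-\gamma(Y-x_*).
\]
This is the version simulated by Stolyar and Wang. Their theorem concerns the \emph{capped} version, which also stops ordering once $Z\ge X_*+f$. We use a cap only in Proposition~\ref{cap}.

\subsection{Main results}

Define
\begin{equation}\label{V}
V(\gamma)=\frac1\pi\int_{-\infty}^\infty\frac{1-\re\hat\phi(i\omega)}{\omega^2\,|1+(\gamma-1)\hat\phi(i\omega)|^2}\,d\omega .
\end{equation}
Then $V(1)=\E L$. For exponential lead times of rate $\beta$, $V(\gamma)=1/(\beta\gamma)$.

\begin{thm}\label{main}
Let $L$ be interrupted exponential and let $\epsilon>0$. Under GBS, as $r\to\infty$,
\[
d_W\Bigl(Y(\infty)-x_*,\ \sqrt{rV(\gamma)}\,\cN+\gamma\,\cE\Bigr)=o\bigl(\sqrt{r/\gamma}+\gamma\bigr),
\]
uniformly over real $1\le\gamma\le r^{1-\epsilon}$ and real $x_*$. Moreover, $\gamma V(\gamma)\to1/a$ as $\gamma\to\infty$.
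\end{thm}

In this range, therefore, the normal limit holds if and only if $\gamma=o(r^{1/3})$. If $\gamma/r^{1/3}\to\infty$, the limit is exponential. Put
\begin{equation}\label{kappa}
\kappa=\min_{g>0,\ x\in\mathbb R}\ \E\,\ell\bigl(x+g^{-1/2}\cN+g\,\cE\bigr).
\end{equation}
The minimum is attained and positive, since the expectation is continuous, positive, and tends to infinity as $(g,x)$ leaves compact sets.

\begin{cor}\label{tune}
Let $L$ be interrupted exponential. The infimum of the GBS cost over all $\gamma\ge1$ and all $x_*$ is $(\kappa+o(1))(r/a)^{1/3}$. It is attained asymptotically by $\gamma=g(r/a)^{1/3}$ and $x_*=x(r/a)^{1/3}$, where $(g,x)$ is a minimizer in \eqref{kappa}.
\end{cor}

By \eqref{class}, $a\ge1/\E L$, with equality only in the exponential case. So among laws of this class with a given mean, the exponential is the \emph{worst} for a tuned GBS policy. This accounts for the Pareto effect.

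\begin{thm}\label{notopt}
Let $L$ be interrupted exponential. For all $h,\theta>0$ there are policies that order up to a nonlinear target for $Z$, depending only on $Y$, and satisfy $\lim_{r\to\infty}\cc/(r/a)^{1/3}<\kappa$.
\end{thm}

\begin{thm}\label{arb}
Let $L$ have any law with a finite mean, and fix $1\le\gamma<2$. Under GBS, $(Y(\infty)-x_*)/\sqrt r$ converges in $d_W$ to $\sqrt{V(\gamma)}\,\cN$. Moreover, $V'(1)=-\E|L-L'|$, where $L'$ is an independent copy of $L$.
\end{thm}

Thus, with both policies optimally centered, GBS saves a fixed fraction of the CBS cost whenever $L$ is not constant. The bound $2$ cannot be raised: for constant $L$, $V(\gamma)=L/(\gamma(2-\gamma))$.

\begin{prop}\label{cap}
Let $L$ be exponential of rate $\beta$, fix any real $\gamma>0$, and let $f/\sqrt r\to\infty$ and $f/r\to0$. Under capped GBS, $(Y(\infty)-x_*)/\sqrt r$ converges in $d_W$ to $(\beta\gamma)^{-1/2}\cN$.
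\end{prop}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Choose the time unit so that $a=1$, and call the demand rate $n$. In the original units, $n=r/a$. After decreasing $\epsilon$ we may assume $\gamma\le n^{1-\epsilon}$. From now on $Y$ stands for $Y-x_*$. The centered inventory position and the gap are
\[
P=Y+Z-X_*,\qquad G=P+(\gamma-1)Y .
\]
A demand lowers $Y$ and $P$ by one, a delivery raises $Y$ by one, and an ordered item raises $P$ by one. GBS orders while $G<0$.

For use in Theorem~\ref{notopt}, we prove the moment bounds for slightly more general policies. A policy has \emph{slack} $K$ if its orders are determined by $(Y,P)$ and:
\begin{itemize}
\item after time $0$, it orders only at demand arrivals;
\item it orders an item only when $G<0$;
\item once its orders are placed, $G\ge-K\sqrt{n\gamma}$.
\end{itemize}
GBS has slack $0$. Constants $C$ may depend on the lead time law, on $\epsilon$ and $K$, and on moment exponents, but not on $n,\gamma,x_*$.

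Section~\ref{s:lin} gives a linear representation and rough bounds. These suffice for $\gamma\le n^{1/4}$ (Section~\ref{s:small}). For larger gains we prove sharp moment bounds (Section~\ref{s:mom}), solve the limiting stationary equation (Section~\ref{s:ident}), and conclude (Section~\ref{s:end}).

\subsection{A linear representation}\label{s:lin}

In this subsection and the next, $\E$ and $\|\cdot\|_p$ include an average over $t\in[0,T]$, where $T$ is as large as needed given $n$. Processes vanish at negative times, so convolution with a kernel $k$ multiplies these norms by at most $\int|k|$. For finite $T$ all norms are finite, since $|Y|+Z$ is at most a constant, depending on the parameters, times $1+\Lambda$. We write $e(t)$ for bounded deterministic terms that tend to $0$ as $t\to\infty$. Their norms vanish as $T\to\infty$.

Let $A$ be the number of active items. Then
\[
dY=(A-n)\,dt+dN,
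\]
where $N$ is the compensated delivery process minus the compensated demand process. Let $H$ be the law of $D$ and $\bar H$ its tail. We use the filtration that reveals the length of each suspension when it begins.

The number of suspended items is $Z-A=b\bar H*A+\xi_1$. Here $\xi_1(t)$ is the integral of $1\{s\le t<s+D\}$ against the compensated point process of suspensions $(s,D)$. Substitute $A\,dt=n\,dt+dY-dN$, and use $\bar H*dY=Y-H*Y+e$ and $X_*=n(1+b\E D)$. This gives
\begin{equation}\label{A}
A-n=P-Y-b(Y-H*Y)-\xi,\qquad \xi=\xi_1-b\bar H*dN+e .
\end{equation}

For $g>0$, let $\varrho_g(t)$ be the probability that an item is active at age $t$ when its delivery rate is changed to $g$. Then
\[
\varrho_g'=-(g+b)\varrho_g+bH*\varrho_g,\qquad e^{-(g+b)t}\le\varrho_g(t)\le1,\qquad \int\varrho_g=1/g .
\]
Solving the linear equation for $Y$ with $g=\gamma$ and with $g=1$, we get
\begin{equation}\label{rep}
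Y=\varrho_\gamma*G+Y_\gamma=\varrho_1*P+Y_1,\qquad Y_g=\varrho_g*(dN-\xi\,dt)+e .
\end{equation}
For fixed $t$, each stochastic integral above is the final value of a martingale with bounded jumps. Put $\cA_p=n+\|A\|_p$. The Burkholder--Rosenthal inequality and $\int\varrho_g^2\le1/g$ give, for $p\ge1$ and $1\le g\le n$,
\begin{equation}\label{noise}
\|\xi\|_{2p}\le C\cA_p^{1/2},\qquad \|Y_g\|_{2p}\le C(\cA_p/g)^{1/2}.
\end{equation}

\begin{lem}\label{rough}
Under a policy with slack $K$, for all $p\ge1$ and $\eta>0$,
\begin{gather*}
\|A\|_p\le Cn,\qquad \|\xi\|_p\le C\sqrt n,\qquad \|Y^-\|_p\le C\sqrt{n/\gamma},\\
\|P^+\|_p+\|Y^+\|_p+\|(A-n)^+\|_p\le Cn^\eta\sqrt{n\gamma}.
\end{gather*}
\end{lem}

\begin{proof}
We may take $p$ large. Since $\varrho_\gamma\ge0$, \eqref{rep} gives $Y\ge Y_\gamma-K\sqrt{n/\gamma}$. Hence $\|Y^-\|_{2p}\le C(\cA_p/\gamma)^{1/2}$.

If a demand arriving in state $(Y,P)$ triggers an order, the new position is at most $\gamma(Y^-+1)$. So any demand changes $(P^+)^{p+1}$ by at most
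\[
1-(P^+)^p+\gamma^{p+1}(Y^-+1)^{p+1},
\]
and no other event changes it. Dynkin's formula for this nonnegative function gives
\[
\|P^+\|_p\le C(\gamma\cA_p)^{(p+1)/2p}.
\]
As $A\le Z\le X_*+P^++Y^-$, we obtain $\cA_p\le Cn+C(\gamma\cA_p)^{(p+1)/2p}$. For large $p$ we have $\gamma^{(p+1)/(p-1)}\le n$, and therefore $\cA_p\le Cn$.

This proves the first three bounds and, for $p\ge1/\eta$, the bound on $P^+$. The second form of \eqref{rep} gives $\|Y^+\|_p\le\|P^+\|_p+C\sqrt n$. The bound on $(A-n)^+$ then follows from \eqref{A}.
\end{proof}

Since also $P\ge Y-X_*$, the vector $(Y,P,A,H*Y,\xi)$ has steady states, and all its moments converge along the defining subsequence.

Call a variable $R$ \emph{small} if for some $\eta>0$ we have $\|R\|_p\le C_pn^{-\eta}$ for all $p$. In that case, for each fixed $c>0$, the probability of $\{|R|>c\}$ decays faster than any power of $n$. The same is true of the expectation, on this event, of any variable whose second moment grows polynomially in $n$. We call such contributions \emph{negligible}.

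\subsection{Gains up to $n^{1/4}$}\label{s:small}

Consider GBS with $\gamma\le n^{1/4}$. A demand replaces $G$ by $G-\gamma$, or by a number in $[0,1)$. A delivery replaces it by $G+\gamma-1$. Dynkin's formula for $G^2$ gives
\begin{equation}\label{gap}
\E\bigl[G\,(n-(\gamma-1)(A-n))\bigr]\le Cn\gamma^2 .
\end{equation}
By Lemma~\ref{rough}, $\gamma(A-n)^+/n$ is small, so $\E G\le C\gamma^2$. Therefore
\[
\E|Y-Y_\gamma|\le C\gamma=o(\sqrt{n/\gamma}).
\]
Writing $P-Y=G-\gamma Y$ in \eqref{A}, we also get $\E|A-n|=o(n)$.

Up to a term $e(t)$, $Y_\gamma(t)$ is the final value of a martingale with bounded jumps. It integrates the kernel $k_0=\varrho_\gamma+b\varrho_\gamma*\bar H$ against $dN$, and the kernel $-k_D$, where $k_D=\varrho_\gamma*1_{[0,D)}$, against the compensated suspensions. Its predictable variation is
\[
k_0^2*(n+A)+b\,(\E k_D^2)*A .
\]
This equals $(1+o(1))nV$ in $L^1$, where $V=2\int k_0^2+b\,\E\int k_D^2$.

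The function $\varrho_\gamma(t)-e^{-(\gamma+b)t}$ lies in $[0,1]$ and has integral $O(\gamma^{-2})$. Also $\int(\varrho_\gamma*\bar H)^2$ and $\E\int k_D^2$ are at most $\E D/\gamma^2$. Hence $\gamma V$ is bounded above and away from zero, and tends to $1$ as $\gamma\to\infty$. The martingale central limit theorem and \eqref{noise} now give $Y_\gamma/\sqrt{nV}\to\cN$ in $d_W$.

It remains to identify $V$. We have
\[
\hat\varrho_\gamma=\frac{\hat\phi}{1+(\gamma-1)\hat\phi},\qquad
\hat k_0=\hat\varrho_\gamma\,\frac{1/\hat\phi-1}{s},\qquad
b\,\E|\hat k_D(i\omega)|^2=2|\hat\varrho_\gamma|^2\,\frac{\re(1/\hat\phi)-1}{\omega^2}.
\]
Parseval's identity gives $V=V(\gamma)$. This proves the theorem for $\gamma\le n^{1/4}$, and its last assertion.

\subsection{Moment bounds for larger gains}\label{s:mom}

Let $\gamma>n^{1/4}$, and let $\E$ now refer to a steady state. For a unit of inventory $\sigma$, put
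\[
\epsilon_1=1/\sigma,\qquad \epsilon_2=\sigma/n,\qquad \delta=\epsilon_1^2/\epsilon_2,\qquad y=\epsilon_1Y,\qquad u=\epsilon_2P .
\]
By \eqref{A},
\[
A/n=1+\epsilon_1(u+\zeta),\qquad \zeta=\epsilon_2\bigl(bH*Y-(1+b)Y-\xi\bigr).
\]
Let $\nu$ be the expected counting measure of the states $(y,u)$ from which single items are ordered when a demand arrives. Dynkin's formula gives
\begin{equation}\label{bar}
\E\,\cD F+\int\bigl[F(y,u+\epsilon_2)-F(y,u)\bigr]\,d\nu=0,
\end{equation}
where
\[
\cD F=F(y-\epsilon_1,u-\epsilon_2)-F(y,u)+\frac An\bigl[F(y+\epsilon_1,u)-F(y,u)\bigr].
\]
This holds for bounded $F$, and by truncation for $F$ of polynomial growth on the states visited. Taking $F=1\{u\le u_0\}$ shows that the $u$-marginal of $\nu$ is the law of $u-\epsilon_2$. In particular, $\nu$ is a probability measure.

We choose $\sigma=\sqrt{n/(\gamma-1)}$. Then $\delta=(\gamma-1)/\sigma$, and $v=y+u$ equals $\epsilon_2G$. Always $v\ge-C$, and $-C\le v<0$ under $\nu$. For GBS, $v\ge0$, and $v\to0$ uniformly under $\nu$.

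For $F=k(u)e^{-\lambda v}$, direct calculation gives
\begin{equation}\label{expo}
\cD F=e^{-\lambda(v-\epsilon_1)}\bigl[e^{\lambda\epsilon_2}k(u-\epsilon_2)-k(u)\bigr]+\epsilon_1(1-e^{-\lambda\epsilon_1})(\lambda_n-u-\zeta)F,
\end{equation}
where $\lambda_n=(e^{\lambda\epsilon_1}-1)/\epsilon_1\to\lambda$.

\begin{lem}\label{sharp}
Under a policy with slack $K$, for every $p\ge1$,
\[
\|u^+\|_p\le C,\qquad \E|u|\le C,\qquad \|y\|_p\le C(1+\delta),
\]
and $\zeta$ is small.
\end{lem}

\begin{proof}
Take $p\ge2$. By Lemma~\ref{rough}, $\|y^-\|_p\le C$.

\emph{Upper tail of $u$.} Use \eqref{expo} with $\lambda=1$ and $k(u)=(u-4)_+^p$. Since $k$ is increasing and $u\le v^++y^-$, the first term is at most
\[
C\epsilon_2k(u)e^{-v}\le C\epsilon_2(1+y^-)^p .
\]
The second term is positive only when $u>4$ and $\zeta<-2$. Now $-\zeta\le(1+b)y^+/(\gamma-1)+R$, where $R=\epsilon_2(bH*Y^-+|\xi|)$ is small. So either $R>1$, or $e^{-v}\le e^{-(\gamma-1)/(1+b)}$. Both cases contribute negligibly, and hence $\E\,\cD F\le C\epsilon_2$.

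The integrand for $\nu$ in \eqref{bar} is $e^{-v}[e^{-\epsilon_2}k(u+\epsilon_2)-k(u)]$, which is at most $\epsilon_2(C-k(u)/2)$. Thus $\int k\,d\nu\le C$, and so $\|u^+\|_p\le C$.

\emph{Upper tail of $y$.} Let $W=y+\frac\delta2(u+1)_+^2$. Then
\[
\cD W\le\epsilon_1^2\bigl[u+\zeta-(u+1-\epsilon_2)^+\bigr]\le\epsilon_1^2(-1+\epsilon_2+\zeta).
\]
Moreover,
\[
\zeta\le\frac{b\,(H*y-W)}{\gamma-1}+R',\qquad R'=\frac{b(u+1)_+^2}{2\sigma}+\frac{y^-}{\gamma-1}+\epsilon_2|\xi|,
\]
and $R'$ is small. Since $\|(H*y)^+\|_{p+1}\le\|y^+\|_{p+1}\le\|W_+\|_{p+1}$, H\"older's inequality gives $\E[W_+^p(H*y-W)]\le0$.

The increments of $W$ appearing in $\cD$ are at most $2\epsilon_1(1+u^+)$ in absolute value, and $A/n$ has bounded moments. Taylor's formula and H\"older's inequality therefore give
\[
\epsilon_1^{-2}\,\E\,\cD(W_+^{p+1})\le-\tfrac12\|W_+\|_p^p+C(1+\|W_+\|_p)^{p-1}.
\]
An ordered item raises $W$ by at most $\epsilon_1^2(u+1+\epsilon_2)^+$. This is nonzero only if $u>-2$, and then $y<-u<2$. So the $\nu$-term in \eqref{bar} is at most
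\[
C\epsilon_1^2(1+\delta)^p\int(1+u^+)^{2p+1}d\nu\le C\epsilon_1^2(1+\delta)^p .
\]
Hence $\|y^+\|_p\le\|W_+\|_p\le C(1+\delta)$.

It follows that $\|\zeta\|_p\le C(\gamma^{-1/2}+\sigma^{-1})$, so $\zeta$ is small. Finally, $F=y$ in \eqref{bar} gives $\E(u+\zeta)=0$. Thus $\E|u|\le2\E u^++\E|\zeta|\le C$.
\end{proof}

For smooth compactly supported $F$ and bounded $\delta$, Taylor's formula gives
\begin{equation}\label{taylor}
\cD F/\epsilon_2=\delta(F_{yy}+uF_y)-F_u+O(\epsilon_1+\epsilon_2+|\zeta|).
\end{equation}

\subsection{The limiting equation}\label{s:ident}

With the unit $\sigma=n^{1/3}$ we have $\delta=1$, and \eqref{bar} leads to
\begin{equation}\label{lim}
\int\cL F\,d\mu+\int F_u\,d\nu=0\quad\text{for all }F\in C_c^\infty(\mathbb R^2),\qquad \cL=\partial_y^2+u\partial_y-\partial_u .
\end{equation}
We solve this equation for a family of ordering boundaries.

For $c>0$, the function $e_c(y,u)=\exp(-cy-cu^2/2-c^2u)$ solves
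\begin{equation}\label{adj}
\Psi_u=u\Psi_y-\Psi_{yy}.
\end{equation}
Fix $0<c<d$ and put $\rho=e_d/e_c$. On the half-plane $y+cu\ge-1$ we have $\rho\le Ce^{-u^2/C}$. So for all small $\varepsilon\ge0$, the function $\Psi=e_c-\varepsilon e_d$ is positive there. The function
\[
q=-\frac{\Psi_y}{\Psi}=c-(d-c)\frac{\varepsilon\rho}{1-\varepsilon\rho}
\]
satisfies $c/2\le q\le c$ and $q_y\ge0$. By \eqref{adj}, it also satisfies $\cL q=2q_{yy}-2qq_y$.

Let $\psi$ solve $\psi'(u)=-q(\psi(u),u)$ with $\psi(u)+cu\to0$ as $u\to+\infty$. The corresponding integral equation is a contraction for small $\varepsilon$. It gives $-1\le\psi(u)+cu\le0$ and, uniformly in $u$,
\begin{equation}\label{psi}
\psi(u)=-cu-\varepsilon\psi_1(u)+O(\varepsilon^2),\qquad \psi_1(u)=(d-c)\int_u^\infty\rho(-ct,t)\,dt .
\end{equation}

\begin{lem}\label{ident}
Let $\mu$ and $\nu$ be probability measures on $\{y\ge\psi(u)\}$ and $\{y=\psi(u)\}$, with the same $u$-marginal, that satisfy \eqref{lim}. Then $\mu$ has density proportional to $-\Psi_y$ on $\{y\ge\psi(u)\}$. If $\psi$ is replaced by a constant, no such pair exists.
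\end{lem}

\begin{proof}
For a constant boundary, put $q=0$ in what follows. Given $\chi\in C_c^\infty(\mathbb R^2)$, let $w$ solve
\[
\cL w-2q_yw=\chi\quad\text{on }\{y>\psi(u)\},
\]
with $w=0$ on the boundary and for all sufficiently negative $u$.

In the coordinate $y-\psi(u)$, this is a parabolic Dirichlet problem on a half-line, with $u$ as time. Its coefficients are smooth and have bounded derivatives on bounded time intervals. So $w$ exists and is smooth up to the boundary (Ladyzhenskaya et al.\ 1968, Chapter IV). By the maximum principle and Schauder estimates, $w$ and its derivatives decay exponentially in $y$, locally uniformly in $u$. Since $q_y\ge0$ and the drift does not depend on $y$, both $\sup|w|$ and $\sup_u\int|w|\,dy$ are finite.

Set $F=w-\int_{\psi(u)}^yqw\,dy'$. This function is bounded and vanishes on the boundary. Put $B(u)=(qw_y)(\psi(u),u)$. Using $\cL(qw)=q\chi+2(q_yw)_y$ and $\psi'=-q$, we find
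\[
\cL F=\chi-\int_{\psi(u)}^yq\chi\,dy'-B(u),\qquad F_u(\psi(u),u)=B(u).
\]
Let $\vartheta$ be a smooth cutoff equal to $1$ near $0$. Apply \eqref{lim} to $F\,\vartheta(u/R)\vartheta(y/R')$, and let $R'\to\infty$ and then $R\to\infty$. The terms containing $B$ cancel, because the marginals agree. We obtain
\[
\int\Bigl(\chi-\int_{\psi(u)}^yq\chi\,dy'\Bigr)d\mu=0\quad\text{for all }\chi .
\]
If $q=0$, this says $\mu=0$, which is impossible. Otherwise it says that, given $u$, the variable $y$ has hazard rate $q$. Thus $\mu=-\Psi_y\,dy\,\tilde m(du)$ for some measure $\tilde m$.

Let $\Xi(u)=\int_{\psi(u)}^\infty\Psi\,dy$. By \eqref{adj} and the equation for $\psi$, we have $\Xi'(u)=-u\Psi(\psi(u),u)$. Apply \eqref{lim}, with a cutoff in $y$, to $F=k(u)(y-\psi(u))$, where $k\in C_c^\infty$. This gives
\[
0=\int\bigl[uk-k'\,(y-\psi)\bigr]d\mu=-\int(k\Xi)'\,d\tilde m .
\]
Hence $\tilde m$ is a multiple of Lebesgue measure.
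\end{proof}

For $\varepsilon=0$ the density is proportional to $\exp(-c(y+cu)-cu^2/2)$. So $y$ is distributed as $\sqrt c\,\cN+\cE/c$.

\subsection{Conclusion of the proof of Theorem~\ref{main}}\label{s:end}

Consider GBS with $\gamma>n^{1/4}$. It suffices to treat subsequences on which $\delta$ converges in $[0,\infty]$. By Lemma~\ref{sharp}, $(y/(1+\delta),u)$ is tight and its first coordinate is uniformly integrable. So we only have to identify weak limit points.

\emph{Case 1: $\delta\to0$.} Let $\mu$ be a limit law of $(y,u)$. By \eqref{taylor}, $\int F_u\,d(\nu-\mu)=0$ for all test functions. Both measures are finite, so $\mu=\nu$. Hence $u=-y$ in the limit.

Now take $F=k(y)$ in \eqref{bar} and divide by $\epsilon_1^2$. As $u^-\le y^+$, the variable $u$ is uniformly integrable. We obtain $\int(k''-yk')\,d\mu=0$ for all $k\in C_c^\infty$. So $y$ is standard normal in the limit.

\emph{Case 2: $\gamma/n^{1/3}\to g\in(0,\infty)$.} Pass to the unit $n^{1/3}$. The limit satisfies \eqref{lim} with boundary $y=-u/g$. By Lemma~\ref{ident}, $Y/n^{1/3}$ converges to $g^{-1/2}\cN+g\cE$.

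\emph{Case 3: $\delta\to\infty$.} Let $z=y/\delta=Y/(\gamma-1)$. Let $\mu$ be a limit law of $(z,u)$, and $m$ its $u$-marginal. Then $\mu$ lives on $\{z\ge0\}$, and $\nu$ converges to the measure $m$ placed on $\{z=0\}$.

We first study $m$. Use \eqref{expo} with $\lambda>0$ and $0\le k\in C_c^\infty$. After division by $\epsilon_2$:
\begin{itemize}
\item the first term of \eqref{expo} is bounded by $Ce^{-\lambda v}1\{u\in I\}$, for a compact interval $I$;
\item the second is $(1+o(1))\delta\lambda(\lambda_n-u-\zeta)F$;
\item the $\nu$-term in \eqref{bar} tends to $\int(k'-\lambda k)\,dm$.
\end{itemize}
Suppose $k$ is supported in $(-\infty,\lambda)$. Since $\zeta$ is small, the second term is at least a positive constant times $\delta F$, apart from a negligible contribution. So $\delta\,\E F\le C$. As $\lambda$ is arbitrary, $\pr(v\le M,|u|\le M)\to0$ for each $M$. Therefore the expectation of the first term tends to zero, for every $k$ and $\lambda$.

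The sign of the second term now gives $\int(k'-\lambda k)\,dm\le0$ for $k$ supported in $(-\infty,\lambda)$. It gives the opposite inequality for $k$ supported in $(\lambda,\infty)$. In the sense of distributions,
\[
m'+\lambda m\ge0\ \text{ on }(-\infty,\lambda),\qquad m'+\lambda m\le0\ \text{ on }(\lambda,\infty),\qquad\text{for all }\lambda>0 .
\]
By the first inequality, $m$ has a density, and in particular no atoms. The two together, with a partition of unity, give $m'=-um$ on $(0,\infty)$. So $m(u)=Ce^{-u^2/2}$ for $u>0$.

Next apply \eqref{bar} to smooth compactly supported functions of $(z,u)$. After division by $\epsilon_2$, the second derivative in $z$ has coefficient $1/\delta\to0$. Hence
\[
\int(uF_z-F_u)\,d\mu+\int F_u(0,u)\,dm=0 .
\]
In the coordinates $(s,u)$ with $s=z+u^2/2$, the operator $u\partial_z-\partial_u$ becomes $-\partial_u$. Test functions supported in $\{z>0\}$ therefore show that, on this set, $\mu$ has the form $\Pi(ds)\,du$ on $\{|u|<\sqrt{2s}\}$.

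Now take $F=z\,k(u)\vartheta(s/R)$. Neither the set $\{z>0\}$ nor the integral against $m$ contributes. Letting $R\to\infty$, we get $\int_{\{z=0\}}uk(u)\,d\mu=0$ for all $k$. The mass of $\mu$ on $\{z=0\}$ thus sits at $u=0$, and it vanishes because $m$ has no atoms.

Consequently $m(u)=\Pi((u^2/2,\infty))$, which forces $\Pi(ds)=Ce^{-s}ds$. So $\mu$ has density proportional to $e^{-z-u^2/2}$, and $Y/\gamma$ converges to $\cE$.

Since $\gamma V(\gamma)\to1$, in each case this is the assertion of the theorem. \qed

\section{Proofs of the other results}\label{s:other}

\subsection{Proof of Corollary~\ref{tune}}

For $\gamma\le\sqrt n$, Theorem~\ref{main} shows that the cost is
\[
(1+o(1))\,\E\,\ell\bigl(x_*+\sqrt{nV(\gamma)}\,\cN+\gamma\cE\bigr),
\]
since this expectation is at least a constant times $\sqrt{n/\gamma}+\gamma$. It is $O(n^{1/3})$ only if $\gamma$ is of order $n^{1/3}$, and then $\gamma V(\gamma)\to1$. Homogeneity of $\ell$ gives the result in this range.

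It remains to rule out a sequence with $\gamma>\sqrt n$ and $\cc\le Cn^{1/3}$. For this argument, do not subtract $x_*$ from $Y$ or $P$; identity \eqref{A} is unaffected. Average over $[0,T]$, choosing a large $T$ at which the mean of $|Y(T)|$ is at most $Cn^{1/3}$. Then $\E|Y|\le Cn^{1/3}$ and $\E A\le2n$. By \eqref{A} and \eqref{noise}, $\E|A-n-P|\le C\sqrt n$.

Integrating $dY=(A-n)dt+dN$ over a time $\tau=n^{-1/3}$ gives
\[
\E\Bigl|\int_t^{t+\tau}P\Bigr|\le Cn^{1/3}.
\]
The position falls only through demands. So $\tau P(t)^+$ and $\tau P(t+\tau)^-$ are both at most
\[
\Bigl|\int_t^{t+\tau}P\Bigr|+\tau\bigl(\Lambda(t+\tau)-\Lambda(t)\bigr).
\]
Thus, in the unit $\sigma=n^{1/3}$, the pair $(y,u)$ is tight and $\E|\zeta|\to0$. For bounded $F$, \eqref{bar} holds with an error $O(1/T)$. So limit points satisfy \eqref{lim}.

On bounded sets of $u$, the ordering boundary is within $o(1)$ of a line $y=y_n$. If $y_n$ has a finite limit point, this contradicts Lemma~\ref{ident}. Otherwise $\nu$ vanishes in the limit. Then $F=k(u)\vartheta(y/R)$ with $R\to\infty$ gives $\int k'(u)\,d\mu=0$ for all $k\in C_c^\infty$, which is impossible for a probability measure. \qed

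\subsection{Proof of Theorem~\ref{notopt}}

Let $(g,x)$ minimize \eqref{kappa}. Put $c=1/g$, $x_*=xn^{1/3}$ and $\gamma=1+gn^{1/3}$. With $\psi$ as in \eqref{psi}, order items as long as
\[
Y/n^{1/3}<\psi(P/n^{2/3}).
\]
As $\psi$ is decreasing, this sets a target for $Z$ as a function of $Y$. Since $-1\le\psi(u)+cu\le0$, the policy has bounded slack. By Lemmas~\ref{sharp} and~\ref{ident}, $\cc/n^{1/3}-\kappa$ converges to a positive multiple of
\[
I(\varepsilon)=\int_{\mathbb R}\int_{\psi(u)}^\infty\bar\ell(y)\,(ce_c-\varepsilon de_d)\,dy\,du,\qquad \bar\ell(y)=\ell(x+y)-\kappa .
\]
We have $I(0)=0$, so it suffices to find $d$ with $I'(0)<0$.

Put
\[
m_c(u)=e^{-cu^2/2},\qquad m_d(u)=e_d(-cu,u),\qquad J(u)=\int_{-\infty}^uc\,\bar\ell(-ct)\,m_c(t)\,dt .
\]
Then $\psi_1'=-(d-c)m_d/m_c$ and $\psi_1(\infty)=J(-\infty)=0$. Differentiating $I$ and integrating by parts,
\[
I'(0)=-\int m_d(u)\Bigl[\E\,\bar\ell(-cu+\cE/d)-(d-c)\frac{J(u)}{m_c(u)}\Bigr]du .
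\]
The weight $m_d$ is proportional to the normal density with mean $-(d-c)$ and variance $1/d$. Let $d\to\infty$. The region $|u+d-c|>(d-c)/2$ contributes an exponentially small amount to the normalized integral.

In the remaining region, all arguments of $\bar\ell$ are large and positive. There $\bar\ell(y)=hy+B$, with $B=hx-\kappa$. The expansion of the normal tail gives
\[
J(u)/m_c(u)=hc+B/|u|+O(|u|^{-3}).
\]
So the normalized integral of the bracket is
\[
\bigl[hc(d-c)+h/d+B\bigr]-\bigl[hc(d-c)+B\bigr]+O(d^{-2})=h/d+O(d^{-2}).
\]
This is positive for large $d$. Fix such a $d$, and then a small $\varepsilon>0$. \qed

\subsection{Proof of Theorem~\ref{arb}}

Keep the centered $Y,P,G$ and the time averages of Section~\ref{s:lin}. Put $\alpha=\gamma-1\in[0,1)$. Let $\Phi$ be the law of $L$ and $\bar\Phi$ its tail.

\emph{The gap.} After time $0$, orders occur only at demands, and each demand triggers at most two items. Attach two potential items to every demand, each with its own lead time. Their delivery times form two Poisson processes $M_1,M_2$, each of intensity at most $r$.

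Let $\Delta$ denote the increment over $(s,t]$, where $s$ is the last order time. Then
\[
0\le G(t)\le1+\alpha(\Delta M_1+\Delta M_2)-\gamma\Delta\Lambda,
\]
apart from a bounded contribution of the initial state and initial order. That contribution eventually vanishes, because orders never stop.

Choose $\alpha<\alpha'<\gamma/2$, which is possible because $\gamma<2$. The suprema over $s$ of $\alpha\Delta M_i-\alpha'r(t-s)$ and of $2\alpha'r(t-s)-\gamma\Delta\Lambda$ are dominated by maxima of L\'evy processes with negative drift and bounded jumps. By time scaling, the laws of these maxima do not depend on $r$. Hence $\|G\|_2\le C$.

\emph{The linear part.} Let $S$ count the ordered items, with order times $s_i$ and lead times $L_i$. Then
\[
Z=\bar\Phi*dS+\sum_{s_i\le t}\bigl[1\{L_i>t-s_i\}-\bar\Phi(t-s_i)\bigr].
\]
Since $dS=dP+d\Lambda$ after time $0$, we get $Y=\Phi*P-\xi'$. Here $\xi'$ is the last sum plus $\bar\Phi*(d\Lambda-r\,dt)+e$. Substituting $P=G-\alpha Y$ gives
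\[
Y=R*(\Phi*G-\xi'),\qquad R=\sum_{j\ge0}(-\alpha)^j\Phi^{*j},
\]
and $R$ is a finite signed measure. As $dS\le2\,d\Lambda$, we have $\|\xi'\|_2\le C\sqrt r$. Hence $\|Y\|_2+\|P\|_2\le C\sqrt r$.

Reveal each lead time when its item is ordered. Apart from vanishing initial terms, $R*\xi'(t)$ is then the final value of a martingale with bounded jumps. Its predictable variation is $r(k_0^2*1+k_1*O)(t)$. Here $k_0=R*\bar\Phi$, the function $k_1(t)$ is the variance of $(R*1_{[0,L)})(t)$, and $O(s)\in\{0,1,2\}$ is the order that a demand at time $s$ would trigger.

Over an interval of fixed length, $r\int O$ differs from $\Delta S=\Delta\Lambda+\Delta P$ by $O(\sqrt r)$ in $L^1$. Approximating $k_1$ in $L^1$ by step functions therefore gives $k_1*O\to\int k_1$ in $L^1$. The martingale central limit theorem yields a normal limit with variance $\int(k_0^2+k_1)$. By Parseval's identity and
\[
|1-\hat\phi|^2+1-|\hat\phi|^2=2(1-\re\hat\phi),
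\]
this variance is $V(\gamma)$.

Finally, differentiate \eqref{V} and use $\pi^{-1}\int(1-\cos\omega x)\,\omega^{-2}d\omega=|x|$. This gives
\[
V'(1)=-\frac2\pi\,\E\int\frac{(1-\cos\omega L)\cos\omega L'}{\omega^2}\,d\omega=-\E|L-L'| .\qed
\]

\subsection{Proof of Proposition~\ref{cap}}

Here $b=0$ and $A=Z\le n+f+1$. The chain has one closed class, on which $Y$ is bounded above. It is positive recurrent, since $Y$ has a positive drift when it is very negative. Representation \eqref{rep} holds with $\varrho_\gamma(t)=e^{-\gamma t}$.

Balancing the transitions between adjacent levels gives, for $j\le-\sqrt n$ and large $n$,
\[
n\,\pr(Y=j+1)=\E[Z;\,Y=j]\ge(n+\gamma\sqrt n)\,\pr(Y=j).
\]
So $Y^-/\sqrt n$ has a uniformly exponential tail. As $G^-\le(\gamma Y^--f)^+$, we get $\E G^-=o(\sqrt n)$.

Dynkin's formula for $(G^+)^2$ gives \eqref{gap} with $G^+$ in place of $G$ and $Cn$ on the right. For large $n$ we always have $n-(\gamma-1)(Z-n)\ge\min(\gamma,\frac12)\,n$. Hence $\E G^+\le C$, and $\E|Y-Y_\gamma|=o(\sqrt n)$.

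Also $\E|A-n|=2\E(Z-n)^+=o(n)$. The central limit argument of Section~\ref{s:small} now applies. \qed

\section{Comparison with simulations}\label{s:num}

The figures in this section are approximate and are not used in the proofs. Take $h=\theta=1$. Numerical minimization in \eqref{kappa} gives $\kappa\approx1.07$, at $g\approx0.86$ and $x\approx-0.78$. Under the restriction $x=0$, the minimum is about $1.22$, at $g\approx0.66$. So even with symmetric costs the center should be negative, and this saves about $12\%$.

Stolyar and Wang (2022) simulated $x_*=0$ with $\E L=2$. The table compares their results with our asymptotic formulas for $x=0$.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{best gain} & \multicolumn{2}{c|}{cost}\\
lead time & $r\E L$ & formula & simulated & formula & simulated\\ \hline
exponential, $a=1/2$ & 1000 & 6.6 & 6.8 & 12.2 & 11.4\\
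exponential, $a=1/2$ & 2000 & 8.4 & 8.6 & 15.3 & 14.6\\
Pareto, $a=3/4$ & 1000 & 5.8 & 6.8 & 10.6 & 10.2\\
Pareto, $a=3/4$ & 2000 & 7.3 & 8.4 & 13.4 & 13.0\\ \hline
\end{tabular}
\end{center}

The limiting ratio of the Pareto cost to the exponential cost is $(2/3)^{1/3}\approx0.87$, against $0.89$ in the simulations. They fitted a growth exponent of $0.38$ to their exponential data. By Corollary~\ref{tune}, the asymptotic exponent is $1/3$; the same holds for $x_*=0$ by Theorem~\ref{main}.

\section{Conclusion}\label{s:conc}

For interrupted exponential lead times, one formula describes the GBS inventory level for all gains up to $r^{1-\epsilon}$. It determines the best gain, the best center and the exact asymptotic cost. It also shows that the lead time affects this cost only through its density at zero.

Two questions remain open here. First, for lead times outside this class we cover only gains below $2$. Our proof for larger gains relies on the positivity of $\varrho_\gamma$, and it does not apply to uniform lead times, for example. Second, Theorem~\ref{notopt} shows that a curved target beats every linear one, but it does not identify the best curve.

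\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt}
\item Banerjee S, Burdzy K, Duarte M (2019) Gravitation versus Brownian motion. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.}\ 55. arXiv:1510.02328.
\item Bass RF, Burdzy K, Chen Z-Q, Hairer M (2010) Stationary distributions for diffusions with inert drift. \emph{Probab.\ Theory Related Fields} 146:1--47.
\item Braverman A, Dai JG, Miyazawa M (2017) Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach. \emph{Stochastic Systems} 7.
\item Disney SM, Maltz A, Wang X, Warburton RDH (2016) Inventory management for stochastic lead times with order crossovers. \emph{Eur.\ J.\ Oper.\ Res.}\ 248:473--486.
\item Hawkes J (1977) Intersections of Markov random sets. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} 37.
\item Ladyzhenskaya OA, Solonnikov VA, Ural'tseva NN (1968) \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society.
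\item Schilling RL, Song R, Vondra\v cek Z (2012) \emph{Bernstein Functions}, 2nd ed. De Gruyter.
\item Srinivasan M, Novack R, Thomas D (2011) Optimal and approximate policies for inventory systems with order crossover. \emph{J.\ Business Logistics} 32.
\item Stolyar AL, Wang Q (2022) Exploiting random lead times for significant inventory cost savings. \emph{Oper.\ Res.}\ 70. arXiv:1801.02646.
\item Wang T (2026) Stochastic leadtimes and order crossover: a damped response to a weighted inventory position. arXiv:2611.36852.
\end{list}

\end{document}
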